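\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title{A Pr\'ekopa--Leindler inequality for analytic discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Cen}{\operatorname{Cen}}
\newcommand{\Levi}{{\mathcal L}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
Berndtsson's complex Pr\'ekopa theorem gives a sharp lower bound for the
volumes of the fibers of the polynomial hull of a circled set over the unit
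circle. For convex fibers the hull is filled by graphs of holomorphic maps,
but in general the graphs may occupy only a small part of it. We prove that
the graphs alone satisfy the same bound, with no convexity,
plurisubharmonicity or continuity assumption.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
In the early 1970s Pr\'ekopa \cite{pre} and Leindler \cite{lei} showed that if
three nonnegative measurable functions on $\bR^n$ satisfy
$$
G((1-t)x+ty)\geq F_0(x)^{1-t}F_1(y)^t\quad\mbox{for all $x,y$,}
$$
then their integrals satisfy the same inequality. In particular, the
marginals of a log-concave function are log-concave.

This consequence was carried over to complex analysis by Berndtsson
\cite{ber}, with rotation invariant plurisubharmonic functions in place of
convex ones. Cordero-Erausquin \cite{cor} deduced that the volume of the unit
ball is log-concave under complex interpolation of norms. See \cite{CK} for a
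comparison of the real and complex theories.

Our subject is the complex form of the Pr\'ekopa--Leindler inequality itself.
A segment is replaced by a holomorphic map $x$ from the unit disc to $\bC^n$,
its end points by the boundary values $x(\zeta)$, and the intermediate point
by $x(0)$. Let the $F_\zeta$ be invariant under multiplication by scalars of
modulus 1. The question is whether
$$
\log G(x(0))\geq \int_{\bT}\log F_\zeta(x(\zeta))\quad\mbox{for all $x$}
$$
implies
$$
\log\int_{\bC^n}G\ \geq\ \int_{\bT}\log\int_{\bC^n}F_\zeta .
$$
For indicator functions of compact convex sets this is Berndtsson's theorem,
since the graphs of the maps $x$ then fill a polynomial hull \cite{AW, slo}.
Without convexity the graphs can occupy an arbitrarily small fraction of the
hull, even if all boundary fibers are polynomially convex, see Example
\ref{gap}. We are not aware of an earlier bound for the graphs in this
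generality, even up to a constant depending on $n$.

We show that the answer is yes for bounded Borel functions, provided that
some fixed ball carries a definite amount of the mass of each $F_\zeta$, see
Theorem \ref{main}. As a consequence, the inequality of Cordero-Erausquin
holds, with no loss in the constant, for all quasi-normed spaces (Corollary
\ref{quasi}). If poles are allowed then the rotation invariance can be
dropped too (Corollary \ref{poles}).

The proof combines two known ideas. The first is to attach to each density a
potential solving a Monge--Amp\`ere equation, as in the transportation proofs
of the real inequality \cite{mcc, bar}. Here the potentials come from Yau's
theorem \cite{yau}. The second is to take the second variation of a
functional at an extremal disc. This is the method of the recent proof of
Kobayashi's ampleness conjecture \cite{oai, iwai}; see \cite{DGX, LSWZ, zhang}
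for related work. The passage to Borel functions uses a random iteration
which moves the boundary of a disc into a given set of positive measure.

The problem is formulated in \S 2, where we also compare graphs with hulls.
Smooth densities are treated in \S 3. The general theorem and its
consequences are proved in \S 4.

Throughout, $\bD$ is the open unit disc and $\bT$ the unit circle. Integrals
over $\bT$ are taken in the variable $\zeta$ with respect to arc length of
total mass 1, and $|E|$ is the measure of $E\subset\bT$. On $\bC^n$ we use
Lebesgue measure, denoted by $\vol$, and $B_R$ is the closed Euclidean ball
of radius $R$ about the origin.

\section{Analytic discs and the volume problem}

\begin{defn}
A {\it disc} is a bounded holomorphic map $x:\bD\to\bC^n$. Its {\it center}
is $x(0)$ and $\|x\|=\sup_{\bD}|x|$. The radial limit $x(\zeta)$ exists for
almost every $\zeta\in\bT$.

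A subset of $\bC^n$, or a function on $\bC^n$, is {\it circled} if it is
invariant under $y\mapsto e^{it}y$ for all $t\in\bR$. For a set
$K\subset\bT\times\bC^n$ and a function $F$ on $\bT\times\bC^n$ we write
$K_\zeta$ and $F_\zeta$ for their slices over $\zeta$.
\end{defn}

\begin{defn}
Let $K\subset\bT\times\bC^n$ be a bounded Borel set. A disc $x$ is
{\it attached} to $K$ if $x(\zeta)\in K_\zeta$ for almost every $\zeta$. The
set of centers of the attached discs is denoted by $\Cen(K)$.

The discs of norm at most $R$ form a compact metrizable space under locally
uniform convergence, and $(x,\zeta)\mapsto x(\zeta)$ is a Borel map on the
Borel set where it is defined. Thus the attached discs form a Borel set.
Its continuous image $\Cen(K)$ is a Suslin set, hence Lebesgue measurable.
\end{defn}

\begin{say}\label{outer}
For a bounded measurable $b:\bT\to\bR$, the {\it outer function of modulus
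$e^b$} is
$$
\omega(z)=\exp\int_{\bT}\frac{\zeta+z}{\zeta-z}\,b(\zeta).
$$
Both $\omega$ and $1/\omega$ are bounded and holomorphic, $|\omega|=e^b$
almost everywhere on $\bT$, and $\omega(0)=\exp\int_{\bT}b$. See
\cite[Chap.~II]{gar} for this and for the other facts on Hardy spaces that
we use.
\end{say}

The next theorem is recalled only for comparison; our proofs do not use it.

\begin{thm}[Berndtsson \cite{ber}]\label{bo}
Let $U\subset\bC$ be a domain and $\varphi(z,y)$ a plurisubharmonic function
on $U\times\bC^n$ which is circled in $y$. Then
$z\mapsto-\log\int_{\bC^n}e^{-\varphi(z,\cdot)}$ is subharmonic or
identically $-\infty$.
\end{thm}

\begin{say}
Let $K\subset\bT\times\bC^n$ be compact with nonempty circled fibers. Let
$\widehat K$ be its polynomial hull and $\widehat K_0$ the fiber of
$\widehat K$ over $0$. Apply Theorem \ref{bo} to large multiples of a
nonnegative plurisubharmonic function of quadratic growth, circled in $y$,
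whose zero set is $\widehat K$. This gives
\begin{equation}\label{hull}
\log\vol\widehat K_0\geq\int_{\bT}\log\vol K_\zeta .
\end{equation}
By the maximum principle, $\Cen(K)\subset\widehat K_0$. Equality holds if the
fibers are convex, by Alexander--Wermer \cite{AW} and S{\l}odkowski
\cite{slo}. In general the hull also contains curves which are branched over
$\bD$, and then (\ref{hull}) gives no information about $\Cen(K)$.
\end{say}

\begin{exmp}\label{gap}
Let $\delta=e^{-\ell}$ with $\ell\geq 2$ and set
$$
K_\zeta=\{y\in\bC^2: |y|\leq 1,\ |y_1^2-\zeta y_2^2|\leq\delta\}.
$$
These sets are circled and polynomially convex. A unitary change of
coordinates turns $K_\zeta$ into $\{|y|\leq 1,\ 2|y_1y_2|\leq\delta\}$, so its
volume is comparable to $\ell\delta^2$.

For $|a|\leq\delta$ and $|b|\leq 1/2$, the curve $(y_1^2=a+zb^2,\ y_2=b)$ over
$\overline{\bD}$ has its boundary in $K$. Hence $\widehat K_0$ contains the
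polydisc of radii $\sqrt\delta$ and $1/2$.

Let $x=(x_1,x_2)$ be an attached disc and put $g(z)=x_1(z^2)+zx_2(z^2)$. Then
$|g|\leq\sqrt2$ and $|g(\zeta)g(-\zeta)|\leq\delta$ almost everywhere, so
$\int_{\bT}\log|g|\leq-\ell/2$. The Poisson kernel at $z$ is at least
$1-2|z|$. Applying this to the nonpositive subharmonic function
$\log(|g|/\sqrt2)$ we get $|g(0)|\leq\sqrt\delta$, and
$|g(z)|\leq e^2\sqrt\delta$ for $|z|\leq1/\ell$. Thus
$|x_1(0)|\leq\sqrt\delta$ and $|x_2(0)|=|g'(0)|\leq e^2\ell\sqrt\delta$.
Altogether
$$
\vol\widehat K_0\geq\frac{\pi^2}{4}\,\delta
\quad\mbox{and}\quad
\vol\Cen(K)\leq\pi^2e^4\ell^2\delta^2 .
$$
\end{exmp}

This leads to the following question.

\begin{problem}\label{prob}
Does {\rm(\ref{hull})} hold with $\Cen(K)$ in place of $\widehat K_0$? More
generally, does the inequality in the Introduction hold for circled functions
$F_\zeta$?
\end{problem}

\section{The volume problem for smooth densities}

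\begin{say}[Sketch of the proof]
We are given probability densities $\rho_\zeta$ over the boundary and
$\rho_*$ over the center, and we look for a single disc along which the mean
of $\log\rho_\zeta$ is almost as large as $\log\rho_*$. Write each density as
the Levi determinant of a potential, and minimize the boundary mean of the
potentials minus the potential at the center. At a minimum the Levi forms
satisfy a mean value inequality. By the matrix form of Szeg\H{o}'s theorem,
so do the logarithms of their determinants.
\end{say}

We begin with the last step.

\begin{lem}\label{szego}
Let $W$ be a measurable function on $\bT$ with values in the positive
definite Hermitian $n\times n$ matrices, such that $W$ and $W^{-1}$ are
bounded. Let $W_*$ be a positive definite Hermitian matrix, and assume that
$$
\langle W_*\xi(0),\xi(0)\rangle\leq
\int_{\bT}\langle W(\zeta)\xi(\zeta),\xi(\zeta)\rangle
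$$
for every disc $\xi$. Then $\log\det W_*\leq\int_{\bT}\log\det W$.
\end{lem}

\begin{proof}
By the factorization theorem of Wiener--Masani and Helson--Lowdenslager
\cite{WM, HL}, there is a holomorphic matrix function $Q$ on $\bD$, with $Q$
and $Q^{-1}$ bounded, such that $W=Q^*Q$ almost everywhere on $\bT$. For
$v\in\bC^n$ take $\xi=Q^{-1}Q(0)v$. The assumption gives
$\langle W_*v,v\rangle\leq|Q(0)v|^2$, hence $\det W_*\leq|\det Q(0)|^2$. The
function $\log|\det Q|^2$ is bounded and harmonic with boundary values
$\log\det W$, so its value at $0$ is $\int_{\bT}\log\det W$.
\end{proof}

\begin{defn}
Regard $\bC^n$ as an affine chart of $\bP^n$. A {\it model density} is a
circled function
$$
\rho(y)=e^{h(y)}(1+|y|^2)^{-n-1}
$$
of integral 1, where $h$ extends to a smooth real function on $\bP^n$. We say
that $\rho$ has {\it height at most $A$} if $h\leq A$.

For a smooth real function $\psi$ on $\bC^n$, let $\Levi\psi(y)$ be the
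Hermitian matrix given by
$\langle\Levi\psi(y)v,v\rangle=
\partial_\tau\partial_{\bar\tau}\psi(y+\tau v)|_{\tau=0}$.
For $\psi=\log(1+|y|^2)$ its determinant is $(1+|y|^2)^{-n-1}$, which has
integral $\kappa=\pi^n/n!$.
\end{defn}

We need the solution of the Calabi conjecture on $\bP^n$ together with its
uniform estimate; for the latter see also \cite{kol}.

\begin{thm}[Yau \cite{yau}]\label{calabi}
For every model density $\rho$ there is a unique smooth function $\phi$ on
$\bP^n$ with $\max\phi=0$ such that $\psi=\log(1+|y|^2)+\phi$ is the potential
of a K\"ahler form on $\bP^n$ and
$$
\det\Levi\psi=\kappa\rho\quad\mbox{on $\bC^n$.}
$$
If $\rho$ has height at most $A$ then $\phi\geq-C$, where $C\geq0$ depends
only on $n$ and $A$.
\end{thm}

We call $\psi$ the {\it potential} of $\rho$. It is circled by uniqueness.

\begin{lem}\label{slope}
Let $\psi$ be the potential of a model density, let $y\in\bC^n$ and $b\geq0$.
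\begin{enumerate}
\item[(i)] $\psi(e^{-b}y)\geq\psi(y)-2b$.
\item[(ii)] Let $0<\eps<1$ and put $R_1=\exp((C+1)/(2\eps))$, with $C$ as in
Theorem \ref{calabi}. If the density has height at most $A$ and
$|e^{-b}y|\geq R_1$, then $\psi(e^{-b}y)\leq\psi(y)-2(1-\eps)b$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v$ be a unit vector. As $\psi$ is circled and plurisubharmonic, the
function $\gamma(s)=\psi(e^sv)$ is convex. It equals $2s+O(1)$ for
$s\to+\infty$, so $\gamma'\leq2$ everywhere. This gives (i). For
$s\geq\log R_1$ convexity gives
$$
\gamma'(s)\geq\frac{\gamma(s)-\gamma(0)}{s}\geq\frac{2s-C-\log2}{s}
\geq2(1-\eps),
$$
and (ii) follows.
\end{proof}

\begin{lem}\label{lsc}
Let $\psi$ be a continuous plurisubharmonic function on $\bC^n$ and
$E\subset\bT$ a Borel set. If uniformly bounded discs $x_k$ converge to $x$
locally uniformly on $\bD$, then
$$
\int_E\psi(x(\zeta))\leq\liminf_k\int_E\psi(x_k(\zeta)).
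$$
\end{lem}

\begin{proof}
Let $P_r$ denote convolution with the Poisson kernel of radius $r<1$, and let
$N$ be a common bound for the functions $|\psi\circ x_k|$. The bounded
subharmonic function $\psi\circ x_k$ is at most the Poisson integral of its
radial limits. Since $P_r$ is self-adjoint,
$$
\int_E\psi(x_k(r\zeta))\leq\int_{\bT}\psi(x_k(\zeta))\,P_r1_E(\zeta)
\leq\int_E\psi(x_k(\zeta))+N\|P_r1_E-1_E\|_{L^1}.
$$
Let first $k\to\infty$ and then $r\to1$.
\end{proof}

\begin{prop}\label{smooth}
For every $A$ and $0<\eps<1$ there is an $R_1=R_1(n,A,\eps)$ with the
following property. Let $\rho_\zeta$, $\zeta\in\bT$, be model densities of
height at most $A$, with $\zeta\mapsto\rho_\zeta$ constant on each member of
a finite Borel partition of $\bT$. Let $\rho_*$ be any model density. Then
there is a disc $x$ with $\|x\|\leq R_1$ and
$$
\int_{\bT}\log\rho_\zeta(x(\zeta))\geq\log\rho_*(x(0))+n\log(1-\eps).
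$$
\end{prop}

\begin{proof}
Let $\psi_\zeta$ and $\psi_*$ be the potentials and take $R_1$ from Lemma
\ref{slope}. For a disc $x$ set
$$
\Psi(x)=\int_{\bT}\psi_\zeta(x(\zeta))-(1-\eps)\psi_*(x(0)).
$$

First we show that $\Psi$ has a minimum. Given $x$, put
$b(\zeta)=\log^+(|x(\zeta)|/R_1)$ and let $\omega$ be the outer function of
modulus $e^{-b}$. Then $\|\omega x\|\leq R_1$. As the $\psi_\zeta$ are
circled, Lemma \ref{slope} gives
\begin{align*}
\psi_\zeta(\omega(\zeta)x(\zeta))&\leq\psi_\zeta(x(\zeta))-2(1-\eps)b(\zeta),\\
\psi_*(\omega(0)x(0))&\geq\psi_*(x(0))-2\int_{\bT}b .
\end{align*}
Hence $\Psi(\omega x)\leq\Psi(x)$. So the infimum of $\Psi$ over all discs
equals its infimum over the discs of norm at most $R_1$. The latter is
attained at some $x$, by Montel's theorem and Lemma \ref{lsc} applied to each
member of the partition.

Now let $\xi$ be any disc. The function $\tau\mapsto\Psi(x+\tau\xi)$ is smooth
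on $\bC$ and has a minimum at $0$, so its Laplacian there is nonnegative.
That is,
$$
(1-\eps)\langle\Levi\psi_*(x(0))\xi(0),\xi(0)\rangle\leq
\int_{\bT}\langle\Levi\psi_\zeta(x(\zeta))\xi(\zeta),\xi(\zeta)\rangle .
$$
There are finitely many potentials and $x$ is bounded, so the matrices
$\Levi\psi_\zeta(x(\zeta))$ and their inverses are bounded. By Lemma
\ref{szego} and Theorem \ref{calabi},
$$
\log\bigl((1-\eps)^n\kappa\rho_*(x(0))\bigr)\leq
\int_{\bT}\log\bigl(\kappa\rho_\zeta(x(\zeta))\bigr).\qedhere
$$
\end{proof}

\section{The volume problem for Borel functions}

\noindent
Model densities are positive everywhere. When they approximate a function
$F_\zeta$ with small support, Proposition \ref{smooth} produces discs whose
boundary values miss that support for a small set of $\zeta$. Such a disc
imposes no condition on $G$, so we have to correct it. We first fix the class
of functions for which this is done.

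\begin{defn}\label{adm}
Let $R,L,c>0$. A Borel function $f:\bT\times\bC^n\to[0,L]\cup\{\infty\}$ is
{\it admissible} with constants $R,L,c$ if, for every $\zeta$,
\begin{enumerate}
\item[(1)] $f_\zeta$ is circled and lower semicontinuous,
\item[(2)] the set $K_\zeta=\{f_\zeta<\infty\}$ is contained in $B_R$, and
\item[(3)] $\int_{\bC^n}e^{-f_\zeta}\geq c$.
\end{enumerate}
Note that $\vol K_\zeta\geq c$ by (3).

For $M>L$ put $f^M=\min(f,M)$. We call $y$ a {\it regular point} of
$f^M_\zeta$ if the averages of $f^M_\zeta$ over the balls centered at $y$
tend to $f^M_\zeta(y)$ as the radius tends to 0. The pairs $(\zeta,y)$ with
this property form a Borel set. Its slices are circled, and they have full
measure by Lebesgue's differentiation theorem.
\end{defn}

\begin{lem}\label{lusin}
Let $F:\bT\times\bC^n\to[0,1]$ be a Borel function such that every $F_\zeta$
is circled, vanishes outside $B_R$ and has integral at least $c_0>0$. For
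every $0<\eta<1$ there is an admissible $f$ such that, for almost every
$\zeta$,
$$
e^{-f_\zeta}\leq F_\zeta\ \mbox{ on $\bC^n$}\quad\mbox{and}\quad
\int_{\bC^n}e^{-f_\zeta}\geq(1-\eta)\int_{\bC^n}F_\zeta .
$$
\end{lem}

\begin{proof}
Choose $L>0$ with $e^{-L}\vol B_R<\eta c_0$ and let $H=\{F\geq e^{-L}\}$. Then
$\int_{H_\zeta}F_\zeta>(1-\eta)\int F_\zeta$ for all $\zeta$. By Lusin's
theorem there are compact sets $H^1\subset H^2\subset\cdots$ in $H$, whose
union has full measure in $H$, such that $F$ is continuous on each $H^j$.
Replace $H^j$ by the union of its rotations. It is still compact, and $F$ is
still continuous on it because $F$ is rotation invariant.

For $\zeta$ outside a Borel null set there is a least $j=j(\zeta)$ with
$\int_{H^j_\zeta}F_\zeta\geq(1-\eta)\int F_\zeta$, and $j(\zeta)$ is a Borel
function. Put $f_\zeta=-\log F_\zeta$ on $H^{j(\zeta)}_\zeta$ and
$f_\zeta=\infty$ elsewhere. For $\zeta$ in the null set put $f_\zeta=0$ on
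$B_R$ and $f_\zeta=\infty$ elsewhere. Then $f$ is admissible with
$c=(1-\eta)c_0$.
\end{proof}

The next lemma makes the correction. The center is multiplied by a scalar,
which is close to 1 when $M$ is large.

\begin{lem}\label{repair}
Let $f$ be admissible, $M>L$, $S\geq R$ and $p=c/\vol B_{2S}$. Let $x$ be a
disc with $\|x\|\leq S$ such that $x(\zeta)$ is a regular point of
$f^M_\zeta$ for almost every $\zeta$. Put
$\Phi=\int_{\bT}f^M_\zeta(x(\zeta))$. If $\eps>0$ and
$$
0<\lambda\leq 3^{-(\Phi+\eps)/(p(M-L))},
$$
then there is a disc $\tilde x$ with $\tilde x(0)=\lambda x(0)$ and
$\int_{\bT}f_\zeta(\tilde x(\zeta))\leq\Phi+\eps$.
\end{lem}

\begin{proof}
We construct discs $x_k$ with $\|x_k\|\leq S$ and Borel sets $E_k\subset\bT$
such that, for almost every $\zeta\notin E_k$, the point $x_k(\zeta)$ lies in
$K_\zeta$ and is regular for $f^M_\zeta$. To these data we attach the number
$$
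\Phi_k=\int_{\bT\setminus E_k}f_\zeta(x_k(\zeta))+M|E_k|\geq0 .
$$
Start with $x_0=x$ and $E_0=\{\zeta:x(\zeta)\notin K_\zeta\}$, so that
$\Phi_0=\Phi$.

Suppose that $x_k$ and $E_k$ are given. For $0<\delta\leq2^{-k}$ let $h_k$ be
the outer function of modulus 1 on $E_k$ and $\delta$ elsewhere. For
$u\in B_{2S}$ consider the disc
$$
y_u(z)=x_k(z)+zh_k(z)u .
$$
It has the same center as $x_k$, and $\|y_u\|\leq3S$. Let $u$ be uniformly
distributed in $B_{2S}$. For fixed $\zeta$, the point $y_u(\zeta)$ is then
uniformly distributed in the ball of radius $2S|h_k(\zeta)|$ about
$x_k(\zeta)$. If $\zeta\in E_k$, this ball contains $K_\zeta$, so the mean of
$f^M_\zeta(y_u(\zeta))$ is at most $M-p(M-L)$. For almost every
$\zeta\notin E_k$ the mean tends to $f_\zeta(x_k(\zeta))$ as $\delta\to0$. By
dominated convergence and Fubini's theorem, we can fix $\delta$ so small that
the inequality
\begin{equation}\label{drop}
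\int_{\bT}f^M_\zeta(y_u(\zeta))\leq\Phi_k-p(M-L)|E_k|+2^{-k-1}\eps
\end{equation}
holds in the mean over $u$. Hence it holds for a set of $u$ of positive
measure. Again by Fubini's theorem, for almost every $u$ the point
$y_u(\zeta)$ is regular for almost every $\zeta$. Pick $u=u_k$ with both
properties.

Set $E_{k+1}=\{\zeta:y_u(\zeta)\notin K_\zeta\}$. Let $\omega_{k+1}$ be the
outer function of modulus $1/3$ on $E_{k+1}$ and 1 elsewhere, and put
$x_{k+1}=\omega_{k+1}y_u$. On $E_{k+1}$ we have $|x_{k+1}|\leq S$. Off
$E_{k+1}$ the point $x_{k+1}(\zeta)$ is a rotation of $y_u(\zeta)$, so it is
regular, lies in $K_\zeta\subset B_S$, and gives the same value of $f_\zeta$.
Thus the induction continues, and $\Phi_{k+1}$ is the left hand side of
(\ref{drop}). Summing over $k$ we obtain
\begin{equation}\label{sum}
\Phi_k\leq\Phi+\eps\quad\mbox{and}\quad
\sum_{k\geq0}|E_k|\leq\frac{\Phi+\eps}{p(M-L)} .
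\end{equation}

Next we pass to the limit. Put $\Omega_k=\omega_1\cdots\omega_k$, so that
$x_k(0)=\Omega_k(0)x(0)$. By (\ref{sum}) the numbers
$\Omega_k(0)=3^{-|E_1|-\cdots-|E_k|}$ decrease to a limit $\mu\geq\lambda$.
For $j<k$ the holomorphic functions $\Omega_j$ and $\Omega_k/\Omega_j$ are
bounded by 1, hence
$$
\int_{\bT}|\Omega_j-\Omega_k|^2\leq\int_{\bT}|1-\Omega_k/\Omega_j|^2
\leq2-2\Omega_k(0)/\Omega_j(0).
$$
So the $\Omega_k$ converge in $L^2(\bT)$, and a subsequence converges almost
everywhere. By the Borel--Cantelli lemma, almost every $\zeta$ lies in only
finitely many $E_k$. For such $\zeta$ and large $k$, the number
$|\Omega_k(\zeta)|$ is positive and independent of $k$, and
$$
\Bigl|\frac{x_{k+1}(\zeta)}{\Omega_{k+1}(\zeta)}-
\frac{x_k(\zeta)}{\Omega_k(\zeta)}\Bigr|
=\frac{|h_k(\zeta)u_k|}{|\Omega_k(\zeta)|}
\leq\frac{2^{1-k}S}{|\Omega_k(\zeta)|}.
$$
Therefore $x_k/\Omega_k$ converges almost everywhere on $\bT$. It follows
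that a subsequence of the $x_k$ converges boundedly and almost everywhere on
$\bT$. Its limit is the boundary function of a disc $x_\infty$ with
$x_\infty(0)=\mu x(0)$. Along this subsequence, the lower semicontinuity of
$f_\zeta$ and Fatou's lemma give
$$
\int_{\bT}f_\zeta(x_\infty(\zeta))\leq
\liminf_k\int_{\bT\setminus E_k}f_\zeta(x_k(\zeta))\leq\Phi+\eps .
$$

If $\mu=\lambda$ take $\tilde x=x_\infty$. Otherwise put $a=\lambda/\mu$ and
multiply $x_\infty$ by $(z+a)/(1+az)$, which has modulus 1 on $\bT$.
\end{proof}

\begin{thm}\label{main}
Let $F\geq0$ be a bounded Borel function on $\bT\times\bC^n$ such that every
$F_\zeta$ is circled and $\inf_\zeta\int_{B_R}F_\zeta>0$ for some $R$. Let
$G:\bC^n\to[0,\infty]$ be a Lebesgue measurable function such that
$$
G(x(0))\geq\exp\int_{\bT}\log F_\zeta(x(\zeta))
$$
for every disc $x$. Then
$$
\int_{\bC^n}G\ \geq\ \exp\int_{\bT}\log\Bigl(\int_{\bC^n}F_\zeta\Bigr).
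$$
\end{thm}

\begin{proof}
The assumption on $G$ is preserved when $F$ is decreased. By scaling and
monotone convergence we may assume that $F\leq1$ and that $F$ has bounded
support. By Lemma \ref{lusin} we may then assume that $F=e^{-f}$, where $f$
is admissible with constants $R,L,c$. Put
$$
Z_\zeta=\int_{\bC^n}e^{-f_\zeta}\quad\mbox{and}\quad
Z=\exp\int_{\bT}\log Z_\zeta .
$$

{\it Step 1: the constants.}
Fix $0<\eps<1$. Fix a smooth circled function $w$ with $0<w\leq1$ which
equals 1 on $B_R$ and $(1+|y|^2)^{-n-1}$ for large $|y|$. Choose $A$ such that
$$
e^3w(y)/c\leq e^A(1+|y|^2)^{-n-1}\quad\mbox{for all $y$.}
$$
Let $R_1\geq R$ be as in Proposition \ref{smooth}. Put $S=3R_1+1$ and
$p=c/\vol B_{2S}$. Finally choose first $\Lambda>0$ and then $M>L$ such that
\begin{equation}\label{const}
e^{-\Lambda}\vol B_{R_1}\leq\eps\quad\mbox{and}\quad
3^{-(\Lambda+2)/(p(M-L))}\geq1-\eps .
\end{equation}

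{\it Step 2: the boundary densities.}
Let $\chi$ be a smooth radial probability density supported in $B_1$. For
$0<r\leq1$ put $\chi_r(u)=r^{-2n}\chi(u/r)$ and $a_\zeta=f^M_\zeta*\chi_r$. As
$r\to0$, the integral $\int e^{-a_\zeta}w$ tends to
$\int e^{-f^M_\zeta}w\geq Z_\zeta$ for every $\zeta$. So we can fix $r$ such
that the Borel set
$$
T'=\Bigl\{\zeta:\int_{\bC^n}e^{-a_\zeta}w\geq e^{-\eps}Z_\zeta\Bigr\}
$$
satisfies $M|\bT\setminus T'|\leq\eps$.

The functions $a_\zeta$ are smooth, circled and uniformly Lipschitz. They
take values in $[0,M]$ and equal $M$ outside $B_{R+1}$. By the
Arzel\`a--Ascoli theorem, $T'$ has a finite Borel partition such that
$\sup|a_\zeta-a_{\zeta'}|\leq\eps$ whenever $\zeta$ and $\zeta'$ lie in the
same member. Pick a point $\zeta'$ in each member, and for $\zeta$ in that
member put
$$
\rho_\zeta=\frac{e^{-a_{\zeta'}}w}{\int e^{-a_{\zeta'}}w},
\quad\mbox{so that}\quad
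\rho_\zeta\leq\frac{e^{3\eps}e^{-a_\zeta}w}{Z_\zeta}.
$$
For $\zeta\notin T'$ put $\rho_\zeta=w/\int w$. Since
$\int w\geq\vol B_R\geq Z_\zeta$, we then have
$\rho_\zeta\leq w/Z_\zeta\leq e^{M-a_\zeta}/Z_\zeta$.

In both cases $\rho_\zeta\leq e^3w/c$, so the $\rho_\zeta$ are model densities
of height at most $A$. Moreover, every disc $x$ satisfies
\begin{equation}\label{upper}
\int_{\bT}\log\rho_\zeta(x(\zeta))\leq
4\eps-\log Z-\int_{\bT}a_\zeta(x(\zeta)).
\end{equation}

{\it Step 3: the central density.}
Define
$$
U(y)=\inf\Bigl\{\int_{\bT}a_\zeta(y+\xi(\zeta)):
\mbox{$\xi$ a disc, $\xi(0)=0$, $\|\xi\|\leq2R_1$}\Bigr\}
$$
and $J=\int_{B_{R_1}}e^{-U}$. The function $U$ is Lipschitz and circled. Thus
$1_{B_{R_1}}e^{-U}/(J+\eps)$ is circled, upper semicontinuous, compactly
supported and of integral less than 1. Majorize it by a smooth positive
density on $\bP^n$ of mass less than 1, average over rotations and normalize.
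We obtain a model density $\rho_*$ with $\rho_*\geq e^{-U}/(J+\eps)$ on
$B_{R_1}$.

Let $x$ be the disc given by Proposition \ref{smooth}. As $\|x\|\leq R_1$, we
have $U(x(0))\leq\int_{\bT}a_\zeta(x(\zeta))$. Together with (\ref{upper})
this gives
$$
-U(x(0))-\log(J+\eps)+n\log(1-\eps)\leq4\eps-\log Z-U(x(0)),
$$
that is,
\begin{equation}\label{lower}
J\geq(1-\eps)^ne^{-4\eps}Z-\eps .
\end{equation}

{\it Step 4: comparison of $U$ with $G$.}
Let $y\in B_{R_1}$ with $U(y)\leq\Lambda$. Choose a disc $x$ with center $y$,
$\|x\|\leq3R_1$ and $\int_{\bT}a_\zeta(x(\zeta))\leq U(y)+\eps$. Since $\chi_r$
is radial,
$$
\int_{\bC^n}\Bigl(\int_{\bT}f^M_\zeta(x(\zeta)+\zeta u)\Bigr)\chi_r(u)\,du
=\int_{\bT}a_\zeta(x(\zeta)).
$$
So the inner integral is at most $U(y)+\eps$ for a set of $u\in B_1$ of
positive measure. For almost every $u$, the point $x(\zeta)+\zeta u$ is
regular for almost every $\zeta$. Take $u$ with both properties. The disc
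$x(z)+zu$ has center $y$ and norm at most $S$. By (\ref{const}), Lemma
\ref{repair} applies to it with $\lambda=1-\eps$. We obtain a disc $\tilde x$
with center $(1-\eps)y$ and
$\int_{\bT}f_\zeta(\tilde x(\zeta))\leq U(y)+2\eps$. The assumption on $G$
now gives
$$
G((1-\eps)y)\geq e^{-2\eps}e^{-U(y)} .
$$
By (\ref{const}), the points with $U>\Lambda$ contribute at most $\eps$ to
$J$. Hence
$$
\int_{\bC^n}G\geq(1-\eps)^{2n}e^{-2\eps}(J-\eps).
$$
Insert (\ref{lower}) and let $\eps\to0$.
\end{proof}

\begin{rem}
Let $\varphi$ be as in Theorem \ref{bo}, with $U\supset\overline{\bD}$, and
assume that $\varphi$ is continuous and bounded below. Then
$F_\zeta=e^{-\varphi(\zeta,\cdot)}$ and $G=e^{-\varphi(0,\cdot)}$ satisfy the
assumptions of Theorem \ref{main}, and the conclusion is Berndtsson's mean
value inequality. Of the plurisubharmonicity of $\varphi$, only the mean
value inequality on graphs over $\bD$ is needed.
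\end{rem}

Taking indicator functions, we obtain the answer to the first part of Problem
\ref{prob}.

\begin{cor}\label{sets}
Let $K\subset\bT\times\bC^n$ be a bounded Borel set with circled fibers such
that $\inf_\zeta\vol K_\zeta>0$. Then
$$
\vol\Cen(K)\geq\exp\int_{\bT}\log\vol K_\zeta .
$$
In particular, if the right hand side exceeds $\vol B_r$, then some disc $x$
attached to $K$ has $|x(0)|>r$.\qed
\end{cor}

The fibers need not contain the origin and may have empty interior. The last
assertion is an analogue of Minkowski's convex body theorem, with discs in
the role of lattice points. For lattices convexity cannot be dropped, as the
star body $|s^2-2t^2|<1$ in $\bR^2$ shows.

\begin{defn}
A {\it gauge} is a continuous function $q$ on $\bC^n$, positive outside the
origin, such that $q(\lambda y)=|\lambda|q(y)$ for $\lambda\in\bC$. Put
$\vol(q)=\vol\{q\leq1\}$. Let $q_\zeta$ be a Borel family of gauges, uniformly
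comparable to the Euclidean norm. Following \cite{CCRSW}, the
{\it interpolated gauge} is
$$
q_*(y)=\inf\Bigl\{\operatorname*{ess\,sup}_{\zeta\in\bT}q_\zeta(x(\zeta)):
\mbox{$x$ a disc with center $y$}\Bigr\}.
$$
If $q_\zeta=q'$ on an arc of measure $1-t$ and $q_\zeta=q''$ on the
complementary arc, we write $q_*=[q',q'']_t$. For norms this is Calder\'on's
complex interpolation.
\end{defn}

\begin{cor}\label{quasi}
We have $\log\vol(q_*)\geq\int_{\bT}\log\vol(q_\zeta)$. In particular, any two
gauges satisfy
$$
\vol([q',q'']_t)\geq\vol(q')^{1-t}\vol(q'')^t .
$$
\end{cor}

\begin{proof}
If $K_\zeta=\{q_\zeta\leq1\}$ then $\Cen(K)\subset\{q_*\leq1\}$. Apply
Corollary \ref{sets}.
\end{proof}

Recall that an inner function is a bounded holomorphic function on $\bD$ of
modulus 1 almost everywhere on $\bT$. No symmetry is assumed in the next
statement.

\begin{cor}\label{poles}
Let $F\geq0$ be a bounded Borel function on $\bT\times\bC^n$ with bounded
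support and $\inf_\zeta\int F_\zeta>0$. Let $G\geq0$ be a measurable function
such that
$$
G(y(0))\geq|\theta(0)|^{2n+2}\exp\int_{\bT}\log F_\zeta(y(\zeta))
$$
whenever $y=x/\theta$, where $x$ is a disc and $\theta$ is an inner function
with $\theta(0)\neq0$. Then
$\int_{\bC^n}G\geq\exp\int_{\bT}\log\int_{\bC^n}F_\zeta$.
\end{cor}

\begin{proof}
For a measurable function $H\geq0$ on $\bC^n$ put
$$
\Gamma(H)=\{(t,ty)\in\bC^{n+1}:0<|t|^{2n+2}\leq H(y)\}.
$$
This set is circled and has volume $\frac{\pi}{n+1}\int H$. Let
$K_\zeta=\Gamma(F_\zeta)$, and let $(t,x)$ be a disc attached to $K$ with
$t(0)\neq0$. Factor $t=\theta\omega$ with $\theta$ inner and $\omega$ outer.
The map $x/\omega$ lies in the Smirnov class and has bounded boundary values,
so it is a disc. Thus the assumption applies to $y=x/t$, and
$$
|t(0)|^{2n+2}=|\theta(0)|^{2n+2}\exp\int_{\bT}\log|t|^{2n+2}\leq G(y(0)).
$$
Hence $\Cen(K)\subset\Gamma(G)\cup(t=0)$, and Corollary \ref{sets} gives the
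result.
\end{proof}

\begin{exmp}
(1) The constant in Corollary \ref{sets}, hence in Theorem \ref{main}, is
sharp. Let $q$ be a plurisubharmonic gauge and $Q$ a holomorphic map from a
neighborhood of $\overline{\bD}$ to $GL_n(\bC)$. Put
$K_\zeta=Q(\zeta)\{q\leq1\}$. By the maximum principle,
$\Cen(K)=Q(0)\{q\leq1\}$. Since $\log|\det Q|$ is harmonic, equality holds.

(2) In Example \ref{gap}, the volume of $\Cen(K)$ lies between constant
multiples of $\ell\delta^2$ and $\ell^2\delta^2$. Thus Corollary \ref{sets}
gives its size up to a logarithmic factor, whereas the fiber of the hull has
volume at least $\pi^2\delta/4$.

(3) Corollary \ref{sets} fails for fibers that are not circled. Let $n=1$ and
$K_\zeta=\{|y-\bar\zeta|\leq1/2\}$. Every disc $x$ satisfies
$\int_{\bT}\zeta(x(\zeta)-\bar\zeta)=-1$, so $\Cen(K)$ is empty.
\end{exmp}

\begin{thebibliography}{99}

\bibitem{AW} H. Alexander and J. Wermer, {\em Polynomial hulls with convex
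fibers}, Math. Ann. {\bf 271} (1985), 99--109.

\bibitem{bar} F. Barthe, {\em On a reverse form of the Brascamp--Lieb
inequality}, Invent. Math. {\bf 134} (1998), 335--361.

\bibitem{ber} B. Berndtsson, {\em Prekopa's theorem and Kiselman's minimum
principle for plurisubharmonic functions}, Math. Ann. {\bf 312} (1998),
785--792.

\bibitem{CCRSW} R. R. Coifman, M. Cwikel, R. Rochberg, Y. Sagher and
G. Weiss, {\em A theory of complex interpolation for families of Banach
spaces}, Adv. Math. {\bf 43} (1982), 203--229.

\bibitem{cor} D. Cordero-Erausquin, {\em Santal\'o's inequality on $\bC^n$ by
complex interpolation}, C. R. Math. Acad. Sci. Paris {\bf 334} (2002),
767--772.

\bibitem{CK} D. Cordero-Erausquin and B. Klartag, {\em Interpolations,
convexity and geometric inequalities}, in: Geometric Aspects of Functional
Analysis, Lecture Notes in Math. {\bf 2050} (2012), 151--168.

\bibitem{DGX} Y.-H. Du, B. Guo and S.-Y. Xie, {\em Analytic construction of
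rational curves on Fano manifolds}, arXiv:2609.11612.

\bibitem{gar} J. B. Garnett, {\em Bounded Analytic Functions}, Academic
Press, 1981.

\bibitem{HL} H. Helson and D. Lowdenslager, {\em Prediction theory and
Fourier series in several variables}, Acta Math. {\bf 99} (1958), 165--202.

\bibitem{iwai} M. Iwai, {\em An exposition of Kobayashi's canonical ampleness
conjecture}, arXiv:2611.35597.

\bibitem{kol} S. Ko{\l}odziej, {\em The complex Monge--Amp\`ere equation},
Acta Math. {\bf 180} (1998), 69--117.

\bibitem{lei} L. Leindler, {\em On a certain converse of H\"older's
inequality II}, Acta Sci. Math. (Szeged) {\bf 33} (1972), 217--223.

\bibitem{LSWZ} Y. Li, H. Sun, Z. Wang and X. Zhou, {\em Disc functionals and
rational curves}, arXiv:2611.30833.

\bibitem{mcc} R. J. McCann, {\em A convexity principle for interacting
gases}, Adv. Math. {\bf 128} (1997), 153--179.

\bibitem{oai} OpenAI, {\em Canonical ampleness of compact hyperbolic K\"ahler
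manifolds}, preprint, September 2026, github.com/openai/math.

\bibitem{pre} A. Pr\'ekopa, {\em On logarithmic concave measures and
functions}, Acta Sci. Math. (Szeged) {\bf 34} (1973), 335--343.

\bibitem{slo} Z. S{\l}odkowski, {\em Polynomial hulls with convex sections
and interpolating spaces}, Proc. Amer. Math. Soc. {\bf 96} (1986), 255--260.

\bibitem{WM} N. Wiener and P. Masani, {\em The prediction theory of
multivariate stochastic processes I}, Acta Math. {\bf 98} (1957), 111--150.

\bibitem{yau} S.-T. Yau, {\em On the Ricci curvature of a compact K\"ahler
manifold and the complex Monge--Amp\`ere equation I}, Comm. Pure Appl. Math.
{\bf 31} (1978), 339--411.

\bibitem{zhang} S. Zhang, {\em Remark on Kobayashi's conjecture: a volume
Schwarz lemma}, arXiv:2611.26524.

\end{thebibliography}
\end{document}
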